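\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\begin{document}

\title{The Gibney--Maclagan lower bounds for the nef cone of $\Mbar_{0,n}$ differ}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H10 (primary), 14C20, 14T20, 05B25}

\begin{abstract}
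Gibney and Maclagan constructed two polyhedral cones $\cG_n\subseteq\cL_n$ inside the nef cone of $\Mbar_{0,n}$. We show that they are different for every $n\ge12$, and give an explicit divisor separating them, built from the affine plane of order three. More precisely, for any $n$ the two cones agree only if both equal the cone of F-nef divisors. As an application, the two cones differ, for some $n$, even among $S_n$-invariant divisors.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:Intro}

Gibney and Maclagan \cite{GM} used an embedding of $\Mbar_{0,n}$ in a toric variety to bound its nef cone by rational polyhedral cones:
\begin{equation}\label{eq:chain}
\cG_n\subseteq\cL_n\subseteq\Nef(\Mbar_{0,n})\subseteq\cF_n .
\end{equation}
Call a nonnegative combination of boundary divisors an \textit{effective boundary}. A class lies in $\cG_n$ if every point of $\Mbar_{0,n}$ is avoided by some effective boundary in that class. It lies in $\cL_n$ if its restriction to each boundary stratum is the class of an effective boundary of that stratum. It lies in $\cF_n$, and is called \textit{F-nef}, if it has nonnegative degree on every one-dimensional stratum, or \textit{F-curve}. Classes in $\cG_n$ are also called \textit{boundary semiample}, and classes in $\cL_n$ \textit{stratally effective boundary}; see \cite{Fedorchuk,FM}. The two conditions are the standard combinatorial certificates for semiampleness and for nefness, and neither depends on the characteristic.

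The second and third inclusions in \eqref{eq:chain} are known to be strict for large $n$. Here we decide whether the first can be strict:

\smallskip

\noindent\textbf{Theorem A.} (Theorem \ref{thm:Main}\ref{it:strict}.) \textit{For every $n\ge12$ there is an ample divisor on $\Mbar_{0,n}$ that lies in $\cL_n$ but not in $\cG_n$.}

\smallskip

\subsection{Which of the bounds agree?} The equality $\cL_n=\cF_n$ holds for $n\le6$ by Farkas and Gibney \cite{FG}, for $n=7$ by Larsen \cite{Larsen}, and for $n=8$ by Fedorchuk and Mellit \cite{FM}. Pixton \cite{Pixton} found a nef divisor on $\Mbar_{0,12}$ that is not an effective boundary, so the second inclusion is strict for $n=12$. Alexeev \cite{Alexeev0,Alexeevp} has recently disproved the F-conjecture of \cite{GKM}, which asserted that the third inclusion is an equality. All of these counterexamples lie outside $\cL_n$. To our knowledge, no class in $\cL_n\smallsetminus\cG_n$ was known for any $n$. We do not determine the least $n$ for which there is one.

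Fedorchuk and Mellit transferred Pixton's example to the $S_n$-invariant setting, obtaining an invariant F-nef divisor outside $\cL_n$. Their transfer is only required to preserve F-nefness, so it does not directly produce classes in $\cL_n$. Nevertheless:

\smallskip

\noindent\textbf{Theorem B.} (Theorem \ref{thm:Main}\ref{it:symmetric}.) \textit{For some $n$ there is an $S_n$-invariant ample divisor in $\cL_n\smallsetminus\cG_n$.}

\smallskip

\subsection{An example on $\Mbar_{0,12}$ and the proof of Theorem \ref{thm:Main}} Label the twelve marks by the lines of the affine plane $\mathbb{F}_3^2$. Let $X$ be the union of two of the four parallel classes. For a point $p$, let $B_p$ be the symmetric difference of $X$ with the set of lines through $p$. Put
\[
h(I)=\min_{p\in\mathbb{F}_3^2}\ \min\bigl\{\abs{I},\ \abs{I^c},\ 3+\abs{I\sd B_p},\ 3+\abs{I\sd B_p^c}\bigr\}.
\]

\noindent\textbf{Theorem C.} (Theorem \ref{thm:Main}\ref{it:example}.) \textit{The divisor $\sum_{\{I,I^c\}}h(I)\,\delta_I-\sum_i\psi_i$ lies in $\cL_{12}$. Every effective boundary in its class contains $\delta_X$, so it does not lie in $\cG_{12}$.}

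\smallskip

The nine splits $\{B_p,B_p^c\}$ are nine of the eleven splits of the Hadamard design on twelve points, whose derived design is the biplane used by Pixton. Divisors defined by distance functions such as $h$ appear in \cite[\S2.5]{Alexeevp}.

Theorems A and B use only the easier part of Theorem C, namely that this divisor is F-nef and not in $\cG_{12}$. They then follow from a general statement about the position of $\cG_n$ inside $\cL_n$, which we prove using pullbacks of the class $\kappa_1$ from $\Mbar_{0,4}$:

\smallskip

\noindent\textbf{Theorem D.} (Theorem \ref{thm:Main}\ref{it:interior},\ref{it:dichotomy}.) \textit{Let $n\ge4$.}
\begin{enumerate}
\item \textit{A class in $\cG_n$ with positive degree on every F-curve lies in the interior of $\cL_n$.}
\item \textit{We have $\cG_n=\cL_n$ if and only if $\cG_n=\cF_n$.}
\end{enumerate}

\smallskip

Our proofs of Theorems A, B and D use no computer calculation. The proof of Theorem C quotes the equality $\cL_n=\cF_n$ for $n\le8$, whose proof in \cite{FM} does.

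\subsection{Significance for tropical convexity} A combination of boundary divisors is a function on the fan $\mathcal{M}_{0,n}^{\mathrm{trop}}$ that is linear on each cone, and linear equivalence adds a global linear function. The class lies in $\cL_n$ when, for each cone, some linear function agrees with the given one on that cone and lies below it on all cones containing that cone (Lemma \ref{lem:kernel}). It lies in $\cG_n$ when these linear functions can be chosen to lie below it everywhere. On a complete fan, local and global convexity are equivalent. Theorem A says that they are inequivalent on $\mathcal{M}_{0,n}^{\mathrm{trop}}$ for $n\ge12$. Cheng \cite{Cheng} compares analogous notions of nefness for matroids.

\subsection*{Notation and conventions} We work over an algebraically closed field of any characteristic. Marks are labeled by a finite set $V$ with $\abs{V}=n\ge4$, and we use $V$ and $n$ interchangeably as subscripts. We write $I^c=V\smallsetminus I$, and $I\sd J$ for symmetric difference. We set $N^1_V=\Pic(\Mbar_{0,V})\otimes\R$. Interiors are taken in $N^1_V$.

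\section{Divisor classes on $\Mbar_{0,n}$}\label{sec:classes}

A \textit{split} is a pair $\{I,I^c\}$ with $\abs{I},\abs{I^c}\ge2$. We name it by either side and write $\delta_I$ for its boundary divisor. Two splits \textit{cross} if each side of one meets both sides of the other. A \textit{tree} is a set of splits no two of which cross. Trees $\tau$ correspond to closed boundary strata $Z_\tau=\bigcap_{I\in\tau}\delta_I$. Each vertex $v$ of the dual graph partitions $V$ into branches. Writing $\Pi_v$ for this partition, we have $Z_\tau\cong\prod_v\Mbar_{0,\Pi_v}$.

A \textit{symmetric function} is a function $h:2^V\to\R$ with $h(\emptyset)=0$ and $h(I)=h(I^c)$. It defines a class
\[
D_h=\sum_{\text{splits }\{I,I^c\}}h(I)\,\delta_I-\sum_{i\in V}h(\{i\})\,\psi_i .
\]
For a partition $\Pi$ of $V$ with at least four parts, let $\iota_\Pi:\Mbar_{0,\Pi}\to\Mbar_{0,V}$ attach a fixed smooth tail for each part that is not a singleton. The usual restriction formulas for $\delta_I$ and $\psi_i$ give
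\begin{equation}\label{eq:restrict}
\iota_\Pi^*D_h=D_{h_\Pi},
\end{equation}
where $h_\Pi$ is the restriction of $h$ to unions of parts. If $\Pi=\{A_1,A_2,A_3,A_4\}$, the class $F_\Pi$ of the image of $\iota_\Pi$ is the class of an F-curve. All classes of F-curves arise in this way, and
\begin{equation}\label{eq:Fdegree}
D_h\cdot F_\Pi=h(A_2\cup A_3)+h(A_1\cup A_3)+h(A_1\cup A_2)-\sum_{i=1}^4h(A_i).
\end{equation}
See \cite{GKM} or \cite[\S\S2 and 5]{FM}. We call a class \textit{F-ample} if its degree on every $F_\Pi$ is positive.

\begin{Def}\label{def:cones}
A \textit{representative} of $D\in N^1_V$ is a symmetric function $c\ge0$ that vanishes on singletons and satisfies $D_c=D$. We set:
\begin{align*}
\cE_V&=\{D\mid D\text{ has a representative}\},\\
\cG_V&=\{D\mid\text{for every tree $\tau$, some representative of $D$ vanishes on $\tau$}\},\\
\cL_V&=\{D\mid\iota_\Pi^*D\in\cE_\Pi\text{ for every partition $\Pi$ with at least four parts}\},\\
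\cF_V&=\{D\mid D\cdot F_\Pi\ge0\text{ for every partition $\Pi$ with four parts}\}.
\end{align*}
\end{Def}

These cones are rational polyhedral, and in particular closed.

A \textit{weighting} $a$ assigns a real number $a_{ij}$ to each unordered pair of distinct labels. Its \textit{cut function} is $q_a(I)=\sum_{i\in I,\,j\notin I}a_{ij}$. We use the following form of the relations in the Picard group.

\begin{lem}[{\cite[Lemma 2.3.3]{Fedorchuk}, also stated in \cite[\S5]{FM}}]\label{lem:cuts}
We have $D_h=0$ if and only if $h$ is the cut function of a weighting. Hence the representatives of $D_h$ are the functions $h-q_a$, where $q_a\le h$ with equality on singletons.
\end{lem}

\subsection{Kappa classes pulled back from $\Mbar_{0,4}$}

Let $T=\{i,j,k,l\}\subseteq V$ have four elements, and let $\kappa^T$ be the pullback of $\kappa_1$ along the forgetful map $\Mbar_{0,V}\to\Mbar_{0,T}\cong\mathbb{P}^1$. We say that a split \textit{induces} the pairing $ij|kl$ if one side contains $i,j$ and the other contains $k,l$. Since $\kappa_1$ is the class of a point on $\Mbar_{0,T}$, each of the three pairings of $T$ gives an expression
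\begin{equation}\label{eq:kappa}
\kappa^T=\sum_{I\text{ induces }ij|kl}\delta_I .
\end{equation}
By Keel \cite{Keel}, the $\delta_I$ span $N^1_V$, and all relations among them are generated by the equalities between these three expressions, as $T$ varies. The degree $\kappa^T\cdot F_\Pi$ is $1$ if $T$ meets every part of $\Pi$, and $0$ otherwise \cite[Lemma 2.9]{Ramadas}.

\begin{Def}
Set $H_V=\sum_{\abs{T}=4}\kappa^T$. This class is invariant under permutations of $V$.
\end{Def}

\begin{lem}\label{lem:H}
The class $H_V$ is F-ample, lies in $\cG_V$, and lies in the interior of $\cE_V$.
\end{lem}
\begin{proof}
Its degree on $F_\Pi$ is the product of the sizes of the four parts. Splits that induce different pairings of the same $T$ cross. So the members of a tree $\tau$ induce at most one pairing of $T$, and using another pairing in \eqref{eq:kappa} gives a representative of $\kappa^T$ vanishing on $\tau$. Thus $H_V\in\cG_V$.

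Averaging \eqref{eq:kappa} over the three pairings and summing over $T$ gives a representative of $H_V$ that is positive on every split. Since the $\delta_I$ span $N^1_V$, the class $H_V$ is interior to $\cE_V$.
\end{proof}

\subsection{Restricting to boundary strata}

For a tree $\tau$, let $W_\tau\subseteq N^1_V$ be spanned by the $\delta_J$ such that $J$ crosses a member of $\tau$. Let $\operatorname{lk}\tau$ be the set of splits outside $\tau$ that cross no member of $\tau$. The toric definition of $\cL_V$ in \cite[\S6]{GM} asks that, for every $\tau$, the class be congruent modulo $W_\tau$ to a nonnegative combination of the $\delta_J$ with $J\in\operatorname{lk}\tau$. The next lemma shows that Definition \ref{def:cones} is equivalent to it. We need the lemma for no other purpose.

\begin{lem}\label{lem:kernel}
Restriction to $Z_\tau$ is an isomorphism $N^1_V/W_\tau\to\bigoplus_vN^1_{\Pi_v}$. It takes the $\delta_J$ with $J\in\operatorname{lk}\tau$ to the boundary divisors of the factors.
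\end{lem}
\begin{proof}
The generators of $W_\tau$ are disjoint from $Z_\tau$. The members of $\operatorname{lk}\tau$ correspond bijectively to splits of the sets $\Pi_v$, and their divisors restrict to the corresponding boundary divisors. So the map is well defined and surjective.

Given $I\in\tau$, choose $i,j\in I$ in different branches at one end of the edge $I$, and $k,l\in I^c$ in different branches at the other end. Then $I$ is the only member of $\tau$ inducing $ij|kl$, and every split inducing $ik|jl$ crosses $I$. By \eqref{eq:kappa}, the quotient $N^1_V/W_\tau$ is therefore spanned by the $\delta_J$ with $J\in\operatorname{lk}\tau$.

Now let $T$ consist of labels from four different branches at a vertex $v$. No member of $\tau$ induces a pairing of $T$, and a member of $\operatorname{lk}\tau$ does so only if it is a split of $\Pi_v$. Thus Keel's relations for $T$ reduce modulo $W_\tau$ to Keel's relations for those four branches in $N^1_{\Pi_v}$. Every relation in the target therefore holds in the source, so the map is injective.
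\end{proof}

\begin{lem}\label{lem:pullback}
The map $\iota_\Pi^*$ takes $\cG_V$ into $\cG_\Pi$. It preserves F-nefness and F-ampleness.
\end{lem}
\begin{proof}
Let $D\in\cG_V$ and let $\tau'$ be a tree on $\Pi$. The members of $\tau'$, regarded as splits of $V$, form a tree together with the parts of $\Pi$ that are not singletons. Let $c$ be a representative of $D$ vanishing on this tree. By \eqref{eq:restrict}, $c_\Pi$ is a representative of $\iota_\Pi^*D$ vanishing on $\tau'$. The second assertion follows from \eqref{eq:restrict} and \eqref{eq:Fdegree}.
\end{proof}

We quote two further results. The first is used only for Theorem C, and the second only for Theorem B.

\begin{thm}\label{thm:FM}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item\label{it:eight} \textup{(\cite{FG}, \cite{Larsen}, \cite[Theorem 1.3]{FM}.)} For $n\le8$, every F-nef divisor on $\Mbar_{0,n}$ lies in $\cE_n$.
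\item\label{it:lift} \textup{(\cite[Theorem 4.2]{FM}.)} Every F-nef divisor on $\Mbar_{0,m}$ has the form $\iota_\Pi^*D'$, for some $n$, some partition $\Pi$ of $n$ labels into $m$ parts, and some $S_n$-invariant F-nef rational class $D'$ on $\Mbar_{0,n}$.
\end{enumerate}
\end{thm}

\section{Main results and proofs}\label{sec:Proofs}

\subsection{F-ample classes in $\cG_n$}

\begin{lem}\label{lem:interiorE}
An F-ample class $D\in\cG_V$ lies in the interior of $\cE_V$.
\end{lem}
\begin{proof}
Let $\cZ$ be the set of splits on which every representative of $D$ vanishes. We claim that $\cZ$ is a tree. Suppose that $I,J\in\cZ$ cross, and let
\[
\Pi=\{I\cap J,\ I\cap J^c,\ I^c\cap J,\ I^c\cap J^c\}.
\]
The three splits obtained by pairing these parts are $I$, $J$ and $I\sd J$. The split $I\sd J$ and the parts of $\Pi$ that are not singletons form a tree, so some representative $c$ of $D$ vanishes on all of them. It also vanishes on $I$, on $J$ and on singletons. By \eqref{eq:Fdegree} we get $D\cdot F_\Pi=0$, a contradiction. This proves the claim.

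By averaging finitely many representatives of $D$, we obtain one, say $c$, that is positive on every split outside $\cZ$. By Lemma \ref{lem:H}, $H_V$ has a representative $c'$ vanishing on the tree $\cZ$. For small $\epsilon>0$ we have $c-\epsilon c'\ge0$, so $D-\epsilon H_V\in\cE_V$. Since $H_V$ is interior to the convex cone $\cE_V$, so is $D$.
\end{proof}

\begin{prop}\label{prop:interior}
An F-ample class $D\in\cG_V$ lies in the interior of $\cL_V$.
\end{prop}
\begin{proof}
By Lemmas \ref{lem:pullback} and \ref{lem:interiorE}, the class $\iota_\Pi^*D$ is interior to $\cE_\Pi$ for each of the finitely many $\Pi$. The same then holds for all classes near $D$.
\end{proof}

\begin{prop}\label{prop:segment}
If $D\in\cF_V\smallsetminus\cG_V$, then for some rational $s\in(0,1)$ the class $(1-s)H_V+sD$ is ample and lies in $\cL_V\smallsetminus\cG_V$.
\end{prop}
\begin{proof}
Write $D(s)=(1-s)H_V+sD$. The cone $\cG_V$ is closed and convex, and contains $D(0)$ but not $D(1)$. So the $s\in[0,1]$ with $D(s)\in\cG_V$ form an interval $[0,s_0]$ with $s_0<1$. Since $H_V$ is F-ample and $D$ is F-nef, $D(s_0)$ is F-ample. By Proposition \ref{prop:interior} it is interior to $\cL_V$, and hence so is $D(s)$ for $s$ slightly larger than $s_0$. Interior points of $\cL_V$ are ample, by \eqref{eq:chain} and Kleiman's criterion.
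\end{proof}

\subsection{The affine plane of order three}\label{sec:plane}

In this subsection and the next, $V$ is the set of twelve lines of $\mathbb{F}_3^2$, and $X\subset V$ is the union of two parallel classes. For a point $p$, we let $L_p$ be the set of four lines through $p$, and set $B_p=X\sd L_p$. Then $\abs{B_p}=6$. We record when $B_p$ \textit{separates} two lines, that is, contains exactly one of them:
\begin{itemize}
\item two lines that are both in $X$ or both in $X^c$ are separated if and only if exactly one of them passes through $p$;
\item a line in $X$ and a line in $X^c$ are separated if and only if both or neither pass through $p$.
\end{itemize}

\begin{Def}\label{def:h}
The \textit{centers} are the sets $\emptyset$ and $V$, of radius $0$, and the eighteen \textit{proper centers} $B_p$ and $B_p^c$, of radius $3$. Writing $r(Y)$ for the radius of $Y$, we set
\[
h(I)=\min_{Y\text{ a center}}\bigl(r(Y)+\abs{I\sd Y}\bigr).
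\]
\end{Def}

This is the function of Theorem C. It is symmetric, it is unchanged if $X$ is replaced by $X^c$, and it satisfies
\[
h(I)\le\abs{I},\qquad h(Y)\le r(Y),\qquad\abs{h(I)-h(J)}\le\abs{I\sd J}.
\]
Since proper centers have six elements, $h(I)=\abs{I}$ whenever $\abs{I}\le4$. Since $\abs{X\sd B_p}=4$ and $\abs{X\sd B_p^c}=8$, we have $h(X)=6$.

\begin{lem}\label{lem:plane}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item\label{it:two} The intersection of two proper centers is empty, is a proper center, or has three elements.
\item\label{it:three} For any proper centers $Y_1,Y_2,Y_3$, we have $\abs{Y_1\sd Y_2\sd Y_3}\in\{4,6,8\}$.
\end{enumerate}
\end{lem}
\begin{proof}
For $p\ne p'$ we have $\abs{B_p\sd B_{p'}}=\abs{L_p\sd L_{p'}}=6$. So $B_p$ and $B_{p'}$ cut $V$ into four sets of size three, which gives \ref{it:two}.

The set $\{4,6,8\}$ is stable under $k\mapsto12-k$, so for \ref{it:three} we may assume $Y_k=B_{p_k}$. The symmetric difference is then $X\sd O$, where $O=L_{p_1}\sd L_{p_2}\sd L_{p_3}$. Call a parallel class \textit{full} if $p_1,p_2,p_3$ lie on three different lines of it. Then $O$ contains all three lines of a full class, and one line of any other class. If $X$ contains $f$ full classes and $X^c$ contains $f'$, we get $\abs{X\sd O}=6+2(f'-f)$. The total $f+f'$ is $0$ if two of the points coincide, $1$ if they form a triangle, and $3$ if they are distinct and collinear. Since $f,f'\le2$, in every case $\abs{f'-f}\le1$.
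\end{proof}

The next lemma can also be deduced from \cite[Proposition 2.9]{Alexeevp}. We give a direct proof, by the cutting and pasting argument for monogamy of mutual information \cite{HHM,BNOSSW}.

\begin{lem}\label{lem:Fnef}
The divisor $D_h$ is F-nef.
\end{lem}
\begin{proof}
Given a partition $\{A_1,A_2,A_3,A_4\}$, put $I_1=A_2\cup A_3$, $I_2=A_1\cup A_3$ and $I_3=A_1\cup A_2$. Choose centers $Y_k$ with $h(I_k)=r(Y_k)+\abs{I_k\sd Y_k}$. For a label $\ell$, let $\xi(\ell)\in\{0,1\}^3$ record its membership in $I_1,I_2,I_3$, and let $\eta(\ell)$ record its membership in $Y_1,Y_2,Y_3$. The parts are the fibers $A_i=\xi^{-1}(e_i)$ over the four vectors $e_i$ of even weight. Set $C_i=\eta^{-1}(e_i)$.

A label contributes $0$ to $\sum_i\abs{A_i\sd C_i}$ if $\eta(\ell)=\xi(\ell)$, contributes $1$ if $\eta(\ell)$ has odd weight, and contributes $2$ otherwise. In each case this is at most the number of coordinates in which $\xi(\ell)$ and $\eta(\ell)$ differ. Therefore
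\[
\sum_ih(A_i)\le\sum_ih(C_i)+\sum_i\abs{A_i\sd C_i}\le\sum_ih(C_i)+\sum_k\abs{I_k\sd Y_k}.
\]
By \eqref{eq:Fdegree}, it remains to show that $\sum_ih(C_i)\le\sum_kr(Y_k)$.

\smallskip
\noindent\textbf{Case 1:} All three centers are proper. The $C_i$ are disjoint, and their union is the complement of $Y_1\sd Y_2\sd Y_3$. By Lemma \ref{lem:plane}\ref{it:three}, $\sum_ih(C_i)\le8<9$.

\smallskip
\noindent\textbf{Case 2:} Some center, say $Y_3$, is not proper. Then two of the $C_i$ are empty, and the other two are $Y_1\cap Y$ and $Y_1^c\cap Y^c$, where $Y$ is $Y_2$ or $Y_2^c$. If $Y_1$ and $Y_2$ are proper, then $h\le3$ on each of these sets by Lemma \ref{lem:plane}\ref{it:two}. Otherwise we may assume that $Y_2$ is not proper. One of the two sets is then empty and the other is $Y_1$ or $Y_1^c$, so the sum is at most $r(Y_1)$.
\end{proof}

\begin{lem}\label{lem:notG}
No representative of $D_h$ vanishes on $X$. In particular, $D_h\notin\cG_V$.
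\end{lem}
\begin{proof}
Suppose that $h-q_a$ is such a representative, as in Lemma \ref{lem:cuts}. Then $q_a(\{\ell\})=1$ for every $\ell$, so the total weight of $a$ is $6$. From
\[
2-2a_{\ell\ell'}=q_a(\{\ell,\ell'\})\le h(\{\ell,\ell'\})=2
\]
we see that $a\ge0$. Since $q_a(X)=h(X)=6$, all the weight lies on pairs with one line in $X$ and one in $X^c$. Two such lines have one point in common, and four points lie on neither. So they are separated by exactly five of the $B_p$. We obtain the contradiction
\[
30=\sum_pq_a(B_p)\le\sum_ph(B_p)\le27.\qedhere
\]
\end{proof}

\subsection{Representatives on the strata}\label{sec:strata}

Call a weighting $a$ a \textit{matching} if $a\ge0$ and $q_a(\{\ell\})=1$ for all $\ell$. Moving one label into or out of a set changes $q_a$ by at most $1$. Hence, for a matching,
\begin{equation}\label{eq:lipschitz}
q_a(I)\le q_a(Y)+\abs{I\sd Y}\qquad\text{for all }I,Y\subseteq V.
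\end{equation}
In particular, a matching with $q_a(B_p)\le3$ for all $p$ satisfies $q_a\le h$.

Name the parallel classes in $X$ as $P,P'$, and those in $X^c$ as $Q,Q'$. There are four such \textit{namings}. For a class $R$, write $R_p$ for its line through $p$.

\begin{lem}\label{lem:matchings}
Fix a naming, and lines $m\in Q$ and $m'\in P$. Give weight $\frac12$ to the pairs
\[
\{P_p,P'_p\},\ \{P_p,Q'_p\}\quad(p\in m),\qquad\qquad\{Q_p,Q'_p\},\ \{Q_p,P'_p\}\quad(p\in m'),
\]
and weight $0$ to all others. This is a matching $a$ with $q_a(B_p)=3$ for every point $p$.
\end{lem}
\begin{proof}
The pairs form four families of three. These are bijections between $P$ and $P'$, between $P$ and $Q'$, between $Q$ and $Q'$, and between $Q$ and $P'$. So every line is in exactly two pairs, and $a$ is a matching.

Fix a point $p$. In each of the first two families, the number of pairs having exactly one line through $p$ is the same number $k$, namely $0$ if $p\in m$ and $2$ otherwise. So $B_p$ separates $k$ pairs of the first family and $3-k$ of the second. In the same way it separates three pairs of the last two families together. Thus $q_a(B_p)=6\cdot\frac12=3$.
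\end{proof}

Given a partition $\Pi$ of $V$, we call a pair of lines \textit{forbidden} if it is contained in a part.

\begin{lem}\label{lem:avoid}
Suppose that $\Pi$ has at least nine parts, and has no part of size four contained in $X$ or in $X^c$. Then one of the matchings of Lemma \ref{lem:matchings} vanishes on all forbidden pairs.
\end{lem}
\begin{proof}
We have $\sum_{A\in\Pi}(\abs{A}-1)\le3$. So either one part has size four and all others are singletons, or there are at most four forbidden pairs.

For distinct classes $R,R'$, let $e(R,R')$ count the forbidden pairs with one line in each. Put $x=e(P,P')$ and $y=e(Q,Q')$, and let $z$ count the forbidden pairs with one line in $X$ and one in $X^c$. Then $x,y\le3$ and $z\le4$. Exchanging $X$ and $X^c$ if necessary, we assume $x\ge y$.

Each pair of nonparallel lines meets in one point, and that point lies on one line of each class. Since there are three choices for each of $m$ and $m'$, we can choose them as required whenever the naming satisfies
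\begin{equation}\label{eq:naming}
x+e(P,Q')\le2\qquad\text{and}\qquad y+e(P',Q)\le2.
\end{equation}
Arrange the four numbers $e(R,R')$ with $R\subset X$ and $R'\subset X^c$ in a $2\times2$ matrix. Its entries sum to $z$. A naming amounts to choosing any entry as $e(P,Q')$, and then $e(P',Q)$ is the diagonally opposite entry.

\smallskip
\noindent\textbf{Case 1:} $x\le1$. If both entries on some diagonal are at most $1$, then \eqref{eq:naming} holds for a naming that uses this diagonal. Otherwise $z=4$, and the matrix has two entries $2$ in one row or column, and two entries $0$. This requires a part of size four with two lines in $X$ and two in $X^c$, where one of these two pairs is parallel. So $y=\min(x,y)=0$. Choosing a zero entry as $e(P,Q')$ gives \eqref{eq:naming}.

\smallskip
\noindent\textbf{Case 2:} $x=2$. If there is a part of size four, it has two lines in one class of $X$, one in the other, and one in $X^c$. Then $y=0$ and the entries are $2,1,0,0$. If there is no such part, then $y+z\le2$. In either situation some entry is zero and every entry is at most $2-y$. Choosing a zero entry as $e(P,Q')$ gives \eqref{eq:naming}.

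\smallskip
\noindent\textbf{Case 3:} $x=3$. The parts that are not singletons are three pairs, or a triple and a pair, and they all lie in $X$. So $y=z=0$. It suffices to find a line $m\in X^c$ missing the three distinct points at which the pairs counted by $x$ meet.

If there is no such line, both classes of $X^c$ are full for these points, in the sense of the proof of Lemma \ref{lem:plane}. A triangle has only one full class, so the points lie on a line, and this line belongs to $X$. It is a member of all three pairs, so it lies in a part of size four, a contradiction.
\end{proof}

\begin{prop}\label{prop:L}
The divisor $D_h$ lies in $\cL_V$.
\end{prop}
\begin{proof}
Let $\Pi$ be a partition with at least four parts. If it has at most eight, then $\iota_\Pi^*D_h\in\cE_\Pi$ by Lemmas \ref{lem:pullback} and \ref{lem:Fnef} and Theorem \ref{thm:FM}\ref{it:eight}.

Suppose that $\Pi$ has at least nine parts. Each part $A$ has at most four elements, so $h(A)=\abs{A}$. It suffices to find a matching $a$ that vanishes on forbidden pairs and satisfies $q_a\le h$ on unions of parts. Indeed, $(q_a)_\Pi$ is then the cut function of a weighting on $\Pi$, and $q_a(A)=\abs{A}=h(A)$ for each part. By \eqref{eq:restrict} and Lemma \ref{lem:cuts}, $(h-q_a)_\Pi$ is a representative of $\iota_\Pi^*D_h$.

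Lemmas \ref{lem:matchings} and \ref{lem:avoid} supply such a matching unless some part $A$ of size four lies in $X$ or $X^c$. We may assume $A\subset X$. All other parts are singletons, and there are two cases. In the tables below, unlisted pairs have weight zero, and the columns on the right give the contributions to $q_a(B_p)$.

\smallskip
\noindent\textbf{Case 1:} $A$ has two lines from each class of $X$. Then $A=X\smallsetminus L_o$ for a point $o$. For $p\ne o$, write $op$ for the line joining the two points. Define $a$ by:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|ccc}
\text{pairs}&\text{weight}&p=o&op\in X&op\in X^c\\\hline
\text{nonparallel pairs in }(X\cap L_o)\times A&1/2&2&1/2&1\\
A\times(X^c\cap L_o)&1/4&0&3/2&1\\
\text{nonparallel pairs within }X^c\smallsetminus L_o&1/2&0&1&1
\end{array}
\]
This is a matching with no weight inside $A$. The three columns sum to $2$, $3$ and $3$, so $q_a\le h$.

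\smallskip
\noindent\textbf{Case 2:} $A=P'\cup\{\ell\}$ with $\ell\in P$. Define $a$ by:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|cc}
\text{pairs}&\text{weight}&p\in\ell&p\notin\ell\\\hline
(P\smallsetminus\{\ell\})\times P'&1/3&2/3&1\\
\{\ell\}\times X^c&1/6&1/3&2/3\\
P'\times X^c&1/18&5/9&5/9\\
Q\times Q'&2/9&8/9&8/9
\end{array}
\]
This is again a matching with no weight inside $A$. Let $I$ be a union of parts. By \eqref{eq:lipschitz} we have $q_a(I)\le\min(\abs{I},\abs{I^c})$. Since $I^c$ is also a union of parts, it remains to check that $q_a(I)\le3+\abs{I\sd B_p}$ for every $p$.

For $p\in\ell$ this follows from \eqref{eq:lipschitz}, as $q_a(B_p)=\frac{22}9$. For $p\notin\ell$ we have $q_a(B_p)=\frac{28}9$. Here $B_p$ separates the two members $\ell$ and $P'_p$ of $A$, so $I\sd B_p$ contains one of them. The separated pairs containing $\ell$ have total weight $\frac23$, and those containing $P'_p$ have total weight $\frac13+\frac2{18}=\frac49$. Moving either label to the other side of $B_p$ therefore increases $q_a$ by at most $1-2\cdot\frac49=\frac19$. Applying \eqref{eq:lipschitz} after this move gives
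\[
q_a(I)\le\tfrac{28}9+\tfrac19+\bigl(\abs{I\sd B_p}-1\bigr)<3+\abs{I\sd B_p}.\qedhere
\]
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:Main}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item\label{it:interior} For $n\ge4$, every F-ample class in $\cG_n$ lies in the interior of $\cL_n$.
\item\label{it:dichotomy} For $n\ge4$, we have $\cG_n=\cL_n$ if and only if $\cG_n=\cF_n$.
\item\label{it:example} The divisor $D_h$ of Definition \ref{def:h} lies in $\cL_{12}\smallsetminus\cG_{12}$, and every effective boundary in its class contains $\delta_X$.
\item\label{it:strict} For every $n\ge12$, the set $\cL_n\smallsetminus\cG_n$ contains an ample divisor.
\item\label{it:symmetric} For some $n$, the set $\cL_n\smallsetminus\cG_n$ contains an $S_n$-invariant ample divisor.
\end{enumerate}
\end{thm}
\begin{proof}
Item \ref{it:interior} is Proposition \ref{prop:interior}. Item \ref{it:dichotomy} follows from \eqref{eq:chain} and Proposition \ref{prop:segment}. Item \ref{it:example} combines Lemma \ref{lem:notG} and Proposition \ref{prop:L}.

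For item \ref{it:strict}, let $\pi:\Mbar_{0,n}\to\Mbar_{0,12}$ be a forgetful map. It sends each F-curve onto an F-curve or to a point, so $\pi^*D_h$ is F-nef by Lemma \ref{lem:Fnef}. Let $\Pi$ be a partition of the $n$ labels in which each part contains exactly one retained label. Then $\pi\circ\iota_\Pi$ is the identity, so $\iota_\Pi^*\pi^*D_h=D_h$. By Lemmas \ref{lem:pullback} and \ref{lem:notG}, $\pi^*D_h\notin\cG_n$. Now apply Proposition \ref{prop:segment} and clear denominators.

For item \ref{it:symmetric}, Theorem \ref{thm:FM}\ref{it:lift} gives an $S_n$-invariant F-nef rational class $D'$ and a partition $\Pi$ with $\iota_\Pi^*D'=D_h$. As before, $D'\notin\cG_n$. Since $H_n$ is also $S_n$-invariant, so is the ample class supplied by Proposition \ref{prop:segment}.
\end{proof}

\end{document}
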